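\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{conjalph}[theoremalph]{Conjecture}
\newtheorem{coralph}[theoremalph]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathrm{A}}

\title{Dehornoy's conjecture for Artin groups of large type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Multifraction reduction is a rewriting system for Artin groups that extends both free reduction and the simplification of fractions. Dehornoy conjectured that it is always semi-convergent, meaning that every multifraction representing the identity reduces to a trivial one, and proved this in type FC. We prove the conjecture for all Artin groups of large type, including the affine group $\widetilde{A}_2$. To our knowledge, these are the first cases beyond type FC.

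\noindent The proof rests on a version of the Appel--Schupp lemma for dihedral Artin groups that takes the signs of the letters into account. It equips van Kampen diagrams with non-positively curved angles, and the combinatorial Gauss--Bonnet theorem then rules out a counterexample.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a \emph{Coxeter graph}: a finite simplicial graph with vertex set $S$ in which each edge $\{s,t\}$ carries an integer label $m_{s,t}\geq 2$. The \emph{Artin group} $\A=\A[\Gamma]$ is generated by $S$, with one relation $sts\cdots=tst\cdots$ for each edge, both sides having $m_{s,t}$ letters. The same presentation defines the \emph{Artin monoid} $\A^+$. We say that $\Gamma$ is of \emph{spherical type} if the corresponding Coxeter group is finite, of \emph{type FC} if all its complete subgraphs are of spherical type, and of \emph{large type} if all its labels are at least $3$. A graph of large type is of type FC only when it has no triangle.

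In spherical type, every element of $\A$ is a fraction $ab^{-1}$ with $a,b\in\A^+$, and a fraction is trivial exactly when it simplifies to $1/1$. In general one needs longer alternating products. Dehornoy introduced the following way of simplifying them.

\begin{defn}[\cite{DehI}]\label{def:reduction}
A \emph{multifraction} is a finite sequence $a_1/a_2/\cdots/a_n$ of elements of $\A^+$. It \emph{represents} $a_1a_2^{-1}a_3a_4^{-1}\cdots\in\A$, and it is \emph{trivial} if all its entries equal $1$. Let $1\leq i<n$ and $x\in\A^+\setminus\{1\}$. The \emph{reduction} $R_{i,x}$ replaces the entries $a_k$ with $|k-i|\leq1$ by the entries $b_k$ below, whenever these exist in $\A^+$.
\begin{itemize}
\item For $i=1$: \ $b_1x=a_1$ and $b_2x=a_2$.
\item For $i$ even: \ $xb_{i+1}=a_{i+1}$, \ $xb_i=a_ix'$ is the least common right multiple of $x$ and $a_i$, and $b_{i-1}=a_{i-1}x'$.
\item For $i\geq3$ odd: \ $b_{i+1}x=a_{i+1}$, \ $b_ix=x'a_i$ is the least common left multiple of $x$ and $a_i$, and $b_{i-1}=x'a_{i-1}$.
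\end{itemize}
A multifraction is \emph{irreducible} if no reduction applies to it.
\end{defn}

Reductions do not change the element represented. In type FC the system is convergent, so that irreducible multifractions provide normal forms \cite{DehI}. This already fails for $\widetilde A_2$, the triangle on $a,b,c$ with all labels $3$, where $1/c/aba$ reduces to the two irreducible multifractions $ac/ca/ba$ and $bc/cb/ab$. On the strength of extensive computer experiments, Dehornoy predicted that the identity element is never affected by this problem.

\begin{conjalph}[Dehornoy {\cite[Conjecture~A]{DehII}}]\label{conj}
For every Coxeter graph, reduction is \emph{semi-convergent}: every multifraction representing the identity can be reduced to a trivial multifraction.
\end{conjalph}

The closest earlier result is due to Dehornoy, Holt and Rees \cite{DHR}. For a class of graphs containing those of large type, they prove a weaker statement, in which one may first \emph{pad} the multifraction with additional trivial entries. The padded statement is closely tied to Property~H of Dehornoy--Godelle \cite{DG}, which Godelle and Rees established for the same class \cite{GR}. As far as we know, Conjecture~\ref{conj} itself had not been proved for any graph outside type FC, not even for $\widetilde A_2$. Our main result is the following.

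\begin{theoremalph}[see Theorem~\ref{thm:taut} and Lemma~\ref{lem:translation}]\label{thm:main}
Let $\Gamma$ be a Coxeter graph of large type. Then every irreducible multifraction representing the identity of $\A[\Gamma]$ is trivial.
\end{theoremalph}

\begin{coralph}\label{cor:main}
Conjecture~\ref{conj} holds in large type. More precisely, if reductions are applied to a multifraction in any order, the process stops, and the outcome is trivial if and only if the multifraction represents the identity.
\end{coralph}

The word problem in large type has long been known to be solvable \cite{AS,Appel}, and a solution for all Artin groups is given in the recent preprint \cite{OAI}. Those algorithms are of a different nature, and do not tell us whether this particular rewriting system detects the identity. We do not prove Conjecture~\ref{conj} in full: our argument does not apply to graphs with a label $2$ (see Remark~\ref{rmk:two}).

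The method is borrowed from Gavazzi and Martin \cite{GM}. Appel and Schupp showed that a relation in the dihedral Artin group with label $m$ has at least $2m$ syllables \cite[Lemma~6]{AS}. In their work on virtual Artin groups, Gavazzi and Martin prove a version of this bound suited to their setting, convert it into non-positively curved angles, and control loops by applying the Gauss--Bonnet theorem to disc diagrams. We follow the same plan. Counting syllables ignores the signs of the letters, whereas irreducibility is entirely about signs, so the rank-two estimate that we need is the following.

\begin{theoremalph}[``signed Appel--Schupp Theorem'', see Theorem~\ref{thm:signed}]
Let $\rho$ be a non-empty cyclically reduced word representing the identity in the dihedral Artin group on $s,t$ with label $m\geq3$. Read cyclically, $\rho$ has at least two subwords of the form $st$ or $ts$, and at least two of the form $s^{-1}t^{-1}$ or $t^{-1}s^{-1}$. Moreover, at least two of its maximal alternating subwords of constant sign have length at least $m$.
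\end{theoremalph}

Several other ideas come from earlier work. Diagrams whose regions are labelled by arbitrary dihedral relations are those of \cite{AS}. Long alternating subwords govern geodesics in dihedral Artin groups \cite{MM}. The chains of regions in Section~\ref{sec:transfer} resemble the ladders of \cite{MW} and the critical sequences of Holt--Rees \cite{HR}.

\medskip
\noindent\textbf{Strategy and structure of the article.} Section~\ref{sec:multi} translates irreducible multifractions into \emph{taut} paths of the Cayley graph, and reduces the problem to showing that no taut path is closed. Section~\ref{sec:diagrams} recalls what we need about diagrams, and states the signed Appel--Schupp Theorem.

In Section~\ref{sec:minimal}, we fill a hypothetical closed taut path with a minimal diagram. A corner in its interior gets the angle $\pi/2$ if it reads $(st)^{\pm1}$ for distinct generators $s,t$, and the angle $\pi$ otherwise. Away from the base point, positive curvature is then confined to certain regions along which the path changes sign.

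In Section~\ref{sec:transfer}, we move this curvature along the boundary until it is absorbed. Curvature that travelled backwards all the way to the previous change of sign would exhibit a common multiple, and hence a reduction. What remains at the end is at most $3\pi/2$, which contradicts the Gauss--Bonnet theorem. The signed Appel--Schupp Theorem is proved in Section~\ref{sec:signed}.

\section{Preliminaries on multifraction reduction}\label{sec:multi}

From now on, $\Gamma$ is of large type.

\subsection{Divisibility}

The monoid $\A^+$ embeds in $\A$ \cite{Paris}. It is cancellative, and two elements that have a common right (or left) multiple have a least one \cite{BS}. All positive words representing $a\in\A^+$ have the same length $|a|$. We order $\A$ by setting $g\leq h$ when $g^{-1}h\in\A^+$. The automorphism of $\A$ that inverts every generator reverses this order. We use it whenever we say ``up to changing signs''.

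For an edge $\{s,t\}$ with label $m$, the subgroup $\langle s,t\rangle$ is isomorphic to the dihedral Artin group $\A_m$ defined by that edge \cite{vdL}. Let $\Delta$ be the element represented by the two positive alternating words of length $m$. We have $\Delta x=\tau(x)\Delta$ for $x\in\{s,t\}$, where $\tau$ exchanges $s$ and $t$ if $m$ is odd and fixes them if $m$ is even. Two standard facts follow.
\begin{itemize}
\item[(D1)] A positive word in $s,t$ with an alternating subword of length $m$ is divisible in $\A_m^+$ by both $s$ and $t$, on either side.
\item[(D2)] Any two elements of $\A_m^+$ have a common right multiple and a common left multiple, namely a large power of $\Delta$.
\end{itemize}

\subsection{Taut paths}

The Cayley graph of $\A$ has an edge oriented from $g$ to $gs$ for each $s\in S$. We denote an edge path and its label by the same symbol. A word or a path is \emph{directed} if its letters are all positive or all negative.

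A non-trivial path $\gamma$ splits into maximal directed subpaths $w_1,\dots,w_n$, called its \emph{runs}. Let $w_i$ go from $p_{i-1}$ to $p_i$. The vertices $p_1,\dots,p_{n-1}$ are the \emph{turns} of $\gamma$. The turn $p_i$ is a \emph{valley} if $w_{i+1}$ is positive, and a \emph{peak} otherwise.

\begin{defn}
A non-trivial path $\gamma$ is \emph{taut} if the following hold for every valley $p_i$ and every $s\in S$ with $p_is\leq p_{i+1}$:
\begin{itemize}
\item[(T1)] $p_is\not\leq p_{i-1}$;
\item[(T2)] if $i\geq2$, then $p_is$ and $p_{i-1}$ have no common upper bound;
\end{itemize}
and if the same conditions hold at every peak, with $s^{-1}$ in place of $s$ and the order reversed.
\end{defn}

Tautness depends only on the sequence $p_0,\dots,p_n$, and it is preserved by changing signs. By (T1), the label of a taut path is freely reduced. The goal of Sections~\ref{sec:minimal} and~\ref{sec:transfer} is the following result.

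\begin{thm}\label{thm:taut}
No taut path is closed.
\end{thm}

\begin{lem}\label{lem:translation}
Theorem~\ref{thm:taut} implies Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.
\end{lem}

\begin{proof}
Let $a_1/\cdots/a_n$ be irreducible and non-trivial. If $a_i=1\neq a_{i+1}$ for some $i\geq2$, then a reduction $R_{i,x}$ applies. So the trivial entries are possibly $a_1$ and a final segment, which we discard. Choose positive words for the entries, and let $\gamma$ be the path reading $a_1a_2^{-1}a_3\cdots$.

For $i$ even and $s\in S$, the reduction $R_{i,s}$ applies exactly when $s$ left-divides $a_{i+1}$ and has a common right multiple with $a_i$. Hence the vertex between $a_i^{-1}$ and $a_{i+1}$ satisfies the conclusion of (T2), which implies (T1). The same goes for odd $i\geq3$. If $a_1\neq1$, then (T1) holds at the first turn because no $R_{1,s}$ applies. Thus $\gamma$ is taut, so it is not closed, and the multifraction does not represent the identity.

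Finally, each reduction decreases $(|a_n|,\dots,|a_1|)$ lexicographically. Every sequence of reductions therefore stops at an irreducible multifraction, which gives the corollary.
\end{proof}

\begin{lem}\label{lem:subpaths}
Let $\omega$ be a non-trivial subpath of a taut path $\gamma$.
\begin{enumerate}
\item The path $\omega$ is taut.
\end{enumerate}
Suppose moreover that all the letters of $\omega$ belong to an edge $\{s,t\}$ with label $m$.
\begin{enumerate}\setcounter{enumi}{1}
\item For $i\geq2$, the path $\omega$ cannot contain both $w_i$ and the first edge of $w_{i+1}$. In particular, $\omega$ has at most one turn.
\item If $\omega$ has a turn, then it has no directed alternating subword of length $m$, and it does not represent the same element as any directed word (possibly empty).
\end{enumerate}
\end{lem}

\begin{proof}
Condition (T1) survives the shortening of either run at a turn, and (T2) survives the shortening of the second one. This proves (1). Assertion (2) follows from (T2) and (D2).

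For (3), up to changing signs we have $\omega=\alpha^{-1}\beta$, with $\alpha,\beta$ non-empty positive words. By (T1), no generator left-divides both. By (D1), neither contains an alternating subword of length $m$. If $\omega$ were equal in $\A$ to a directed word, then one of $\alpha,\beta$ would left-divide the other, which is again excluded.
\end{proof}

\section{Preliminaries on disc diagrams}\label{sec:diagrams}

\subsection{Relators, corners and blocks}

A \emph{relator} of \emph{type} $\{s,t\}$, where $\{s,t\}$ is an edge of $\Gamma$, is a non-empty cyclically reduced word in $s,t$ that is trivial in $\A$, or equivalently in $\A_{m_{s,t}}$. It involves both generators and has letters of both signs. We read relators cyclically.

\begin{defn}
A \emph{corner} of a reduced word, or of a cyclically reduced cyclic word, in $s,t$ is a pair of consecutive letters. The corners $st$ and $ts$ are \emph{positive right corners}, and the corners $s^{-1}t^{-1}$ and $t^{-1}s^{-1}$ are \emph{negative right corners}. All other corners are \emph{straight}.

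Cutting the word at its straight corners divides it into \emph{blocks}, which are its maximal directed alternating subwords. A block is \emph{long} if it has at least $m_{s,t}$ letters. A long block contains at least two right corners.
\end{defn}

The next theorem is our main tool. Its proof is independent of the rest of the article and is deferred to Section~\ref{sec:signed}.

\begin{thm}[``Signed Appel--Schupp Theorem'']\label{thm:signed}
Every relator has
\begin{enumerate}
\item at least two long blocks;
\item at least two positive right corners and at least two negative right corners.
\end{enumerate}
\end{thm}

\subsection{Diagrams and curvature}

A \emph{filling} of a reduced word $w$ is an equality $w=\prod_{k=1}^N u_k\rho_ku_k^{-1}$ in the free group on $S$, where the $\rho_k$ are relators. Its \emph{complexity} is the pair $(N,\sum_k|\rho_k|)$, ordered lexicographically. Every word that is trivial in $\A$ has a filling. By van Kampen's lemma \cite[V.1]{LS}, a filling yields a diagram with boundary label $w$ whose regions are labelled by some of the $\rho_k$. Conversely, a diagram expresses its boundary label as a product of conjugates of the labels of its regions, each used once.

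We measure angles in units of $\pi/2$. Let $D$ be a diagram homeomorphic to a disc, with a real number $\angle c$ assigned to each corner $c$ of each region. Define
\[
\kappa(R)=4-\sum_{c\text{ in }R}(2-\angle c),\qquad
\kappa(v)=\begin{cases}4-\sum_{c\text{ at }v}\angle c&\text{if $v$ is an interior vertex},\\[2pt] 2-\sum_{c\text{ at }v}\angle c&\text{if $v\in\partial D$}.\end{cases}
\]

\begin{thm}[Combinatorial Gauss--Bonnet theorem {\cite[Theorem~4.6]{MW}}]\label{thm:GB}
The curvatures of the regions and vertices of $D$ add up to $4$.
\end{thm}

\section{The diagram of a closed taut path}\label{sec:minimal}

Suppose that Theorem~\ref{thm:taut} is false. Among the closed taut paths of minimal length and their fillings, choose one of minimal complexity. Call the path $\gamma$ and the resulting diagram $D$. We keep the notation $w_i$ and $p_i$, so that $p_0=p_n$ is the base point.

By Lemma~\ref{lem:subpaths}(1), no proper subpath of $\gamma$ is closed. Since the label of $\gamma$ is reduced, $D$ is homeomorphic to a disc, and we identify $\partial D$ with $\gamma$. By Lemma~\ref{lem:subpaths}(3), the label of $\gamma$ is not a relator.

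\subsection{Regions and vertices}

The first lemma is the usual consequence of minimality, as in \cite{AS}.

\begin{lem}\label{lem:minimal}
\leavevmode
\begin{enumerate}
\item The boundary of each region is a simple closed curve.
\item Two regions that share an edge have different types.
\item At an interior vertex of degree $2$, both corners are straight. At an interior vertex of degree $3$, the number of straight corners is $1$ or $3$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\partial R$ is not simple, then $R$ encloses part of $D$. That part contains a region, since the label of $R$ is cyclically reduced. Together with $R$, it forms a subdiagram whose boundary label involves only the two generators of $R$. This subdiagram can be replaced by at most one relator, which lowers the complexity. Likewise, two regions of the same type with a common edge can be merged. This proves (1) and (2).

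By (1) and (2), the two edges at an interior vertex of degree $2$ carry the same generator, so both corners are straight. Now consider a vertex of degree $3$. If exactly two of its edges carry the same generator, then the regions on either side of the third edge have the same type. If all three do, then two of them point the same way (both in or both out), and some label is not reduced. So the three generators are distinct. A corner is then right exactly when one of its edges points in and the other points out, and there are $0$ or $2$ such corners.
\end{proof}

We assign angles as follows.
\begin{itemize}
\item At an interior vertex, a right corner has angle $1$ and a straight corner has angle $2$.
\item At a vertex of $\partial D$, the angle of a corner is the number of its two edges that lie on $\partial D$.
\end{itemize}
Every boundary vertex has curvature $0$. An interior vertex $z$ of degree $d$ with $\sigma$ straight corners has curvature
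\begin{equation}\label{eq:vertex}
\kappa(z)=4-d-\sigma .
\end{equation}
A \emph{contact} of a region $R$ is a connected component of $\partial R\cap\partial D$. It is a point or an arc, and in both cases it contributes $2$ to $\sum(2-\angle c)$. If $R$ has $k(R)$ contacts and $r(R)$ right corners at interior vertices, then
\begin{equation}\label{eq:region}
\kappa(R)=4-2k(R)-r(R).
\end{equation}

\subsection{Shells}

A \emph{shell} is a region with exactly one contact. The rest of its boundary is its \emph{inner path}. A shell is \emph{exceptional} if $p_0$ lies in the interior of its contact. There is at most one such shell, and we call it $E_0$. By Lemma~\ref{lem:subpaths}(2), every other shell is of one of three kinds:
\begin{itemize}
\item a \emph{point shell}, whose contact is a single vertex;
\item a \emph{directed shell}, whose contact is an arc inside a run;
\item a \emph{turning shell at $p_i$}, whose contact has the single turn $p_i$ in its interior.
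\end{itemize}
We call these shells \emph{ordinary}. The turning shell at $p_1$, if there is one, is denoted $E_1$.

\begin{lem}\label{lem:shells}
Let $R$ be an ordinary shell with contact $\omega$ and inner path $\iota$.
\begin{enumerate}
\item If $R$ is a point shell, then $r(R)\geq3$.
\item If $R$ is a turning shell, then $\omega$ has no long block and $\iota$ is not directed.
\item If $R$ is a directed shell, read $\omega$ so that it is positive, and read $\iota$ with the same initial vertex. Then $\iota$ has at least two positive right corners. If $\iota$ begins or ends with a positive letter, then $\omega$ has no long block.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) follows from Theorem~\ref{thm:signed}(2), and (2) follows from Lemma~\ref{lem:subpaths}(3).

In (3), the negative right corners of the relator $\omega\iota^{-1}$ all lie inside $\iota^{-1}$, so the first claim follows from Theorem~\ref{thm:signed}(2). Suppose that $\iota=x\iota'$ with $x\in S$, and that $\omega$ has a long block. By (D1), we have $\omega=x\omega'$ in $\A^+$, for a positive word $\omega'$ in the generators of $R$. Replacing $\omega$ by $x\omega'$ gives a closed taut path of the same length as $\gamma$. Its label is filled by the regions of $D$ other than $R$, together with the cyclic reduction of $\omega'\iota'^{-1}$. This word is shorter than $\omega\iota^{-1}$, contradicting minimality. The case of the last letter is symmetric.
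\end{proof}

A \emph{spoke} is a path from a vertex of $\partial D$, its \emph{foot}, to an interior vertex of degree at least $3$, its \emph{head}, all of whose other vertices are interior of degree $2$. A spoke is labelled by a power of a generator, and it has a region on each side. By Lemma~\ref{lem:shells}, the inner path of an ordinary shell is not labelled by a power of a generator. So it begins and ends with a spoke, and these are the only two spokes on the boundary of that shell.

\begin{defn}
Let $R$ be a directed or turning shell whose type has label $m$. A spoke $e$ of $R$ is \emph{loaded for $R$} if:
\begin{itemize}
\item the corner of $R$ at the head of $e$ is straight, and
\item the last $m-1$ edges of the contact, read towards the foot of $e$, followed by the first edge of $e$, form a directed alternating word.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:loaded}
Let $e$ be a spoke of a directed or turning shell $R$. Suppose that a long block of $R$ contains the corner at the foot of $e$, but not the corner at the foot of the other spoke. Then either $e$ is loaded for $R$, or $R$ has a right corner at the head of $e$.
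\end{lem}

\begin{proof}
If the corner at the head is straight, then so is the corner following the first edge of $e$. The block then has exactly one letter in the inner path, and hence at least $m-1$ letters in the contact.
\end{proof}

\begin{lem}\label{lem:ladder}
Let $X$ be a directed shell with $r(X)=2$. If $X$ has a right corner at the head of one spoke, then its other spoke is loaded for $X$.
\end{lem}

\begin{proof}
Read the contact $\omega$ and the inner path $\iota$ from the foot $j$ of the first spoke to the foot $j'$ of the second. Up to changing signs, $\omega$ is positive. By Lemma~\ref{lem:shells}(3), both right corners of $\iota$ are positive. One of them is at the head of the first spoke, so $\iota$ begins with a positive letter. Hence $\omega$ has no long block, and the corner of $\omega\iota^{-1}$ at $j$ is straight.

Since $r(X)=2$, at most one long block lies inside $\iota$. By Theorem~\ref{thm:signed}(1), another one contains the corner at $j'$. It follows that $\iota$ ends with a negative letter. The corner at the head of the second spoke is therefore not a positive right corner, so it is straight. We conclude by Lemma~\ref{lem:loaded}.
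\end{proof}

\section{Proof of Theorem~\ref{thm:taut}}\label{sec:transfer}

We now redistribute the curvature of $D$, and show that its total is at most $3$.

\subsection{Moving curvature along the boundary}

Units of curvature are sent along spokes according to three rules.
\begin{itemize}
\item[(R1)] A turning shell sends one unit along each spoke that is loaded for it. The only exception is that $E_1$ sends nothing along the spoke whose foot lies on $w_1$.
\item[(R2)] A unit sent along a spoke with head $z$ is offered to the corner at $z$ of the region on the other side. That region \emph{accepts} the unit if the corner is right, with a limit of one unit per corner. (If a right corner is offered two units, it accepts one of them, chosen arbitrarily.) A unit that is not accepted goes to the vertex $z$.
\item[(R3)] A directed shell $X$ with $r(X)=2$ that accepts a unit through one spoke sends a unit along its other spoke.
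\end{itemize}
By Lemma~\ref{lem:ladder}, a shell only sends units along spokes that are loaded for it. In particular, a shell as in (R3) accepts nothing through its other spoke, and it sends only once. So the process stops, and every unit is the last of a finite chain that starts with (R1) and continues with (R3). We write $\kappa'$ for the curvature at the end. The total is still $4$.

A unit is \emph{forward} if the contact of its sender comes before the foot of the spoke along $\gamma$, and \emph{backward} if it comes after. Rule (R3) preserves this direction. The next lemma is where tautness does its main work.

\begin{lem}\label{lem:backward}
Suppose that a backward unit is sent along a spoke with foot $j$, and let $X$ be the region on the other side. Then $j$ is in the interior of a run $w_i$, and the part of $w_i$ between $p_{i-1}$ and $j$ is not contained in $\partial X$.
\end{lem}

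\begin{proof}
By (R1), the chain leading to this unit starts from a turning shell at some $p_i$ with $i\geq2$. Up to changing signs, $p_i$ is a valley. Let $t$ be the first letter of $w_{i+1}$, and let $x$ be the first letter of the spoke, read from its foot. We show by induction along the chain that
\begin{equation}\label{eq:push}
j\in w_i\setminus\{p_i\},\qquad x\in S,\qquad p_it\leq jx .
\end{equation}

We first check that \eqref{eq:push} implies the conclusion. The path from $j$ to $p_{i-1}$ along $w_i$ is positive. If it were trivial or contained in $\partial X$, then its letters and $x$ would all be generators of $X$. By (D2), $jx$ and $p_{i-1}$ would have a common upper bound. So would $p_it$ and $p_{i-1}$, contradicting (T2).

For the first unit of the chain, the part $\alpha$ of the contact from $p_i$ to $j$ is positive and lies in $w_i$. As the spoke is loaded, $\alpha x$ is positive and ends with an alternating word of length $m$. Since $t$ is a generator of the sender, it left-divides $\alpha x$ by (D1). This gives \eqref{eq:push}.

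Now assume \eqref{eq:push}, and suppose that $X$ passes the unit on along a spoke with foot $j'$ and first letter $x'$. The contact $\omega$ of $X$ lies in $w_i$, and it is positive when read from $j$ to $j'$. As the new spoke is loaded, $\omega x'$ is positive, and it is left-divisible by $x$ by (D1). Hence $p_it\leq jx\leq j'x'$.
\end{proof}

We will also use the following observation. Let a spoke have foot $j$. Suppose that each of the two edges of $\partial D$ at $j$, read towards $j$ and followed by the spoke, gives a directed word. Then these two edges both point towards $j$ or both point away from it. Therefore
\begin{equation}\label{eq:star}
\text{$j$ is not in the interior of a run.}\tag{$*$}
\end{equation}
This applies in particular to a spoke that is loaded for the regions on both sides.

\begin{lem}\label{lem:one}
Each spoke carries at most one unit.
\end{lem}

\begin{proof}
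If it carried two, it would be loaded for the regions on both sides, and one of the two units would be backward. Then \eqref{eq:star} would contradict Lemma~\ref{lem:backward}.
\end{proof}

\subsection{The curvature of the regions}

\begin{lem}\label{lem:regions}
We have $\kappa'(E_0)\leq2$ and $\kappa'(E_1)\leq1$, when these shells exist. Every other region $R$ satisfies $\kappa'(R)\leq0$.
\end{lem}

\begin{proof}
Write $r=r(R)$, and let $c$ and $f$ be the numbers of units that $R$ accepts and sends. By (R2), we have $c\leq r$.

A region without contact accepts nothing, and has $r\geq4$ by Theorem~\ref{thm:signed}(2). So $\kappa'(R)\leq0$. In general, \eqref{eq:region} gives $\kappa'(R)\leq4-2k(R)$, which deals with $E_0$ and with the regions having several contacts. It remains to consider an ordinary shell, with contact $\omega$ and inner path $\iota$. In this case
\[
\kappa'(R)=2-r+c-f,\qquad c\leq2 .
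\]
When $\omega$ is an arc, a unit entering at its beginning (along $\gamma$) is forward, and a unit entering at its end is backward.

\medskip\noindent\textbf{Case 1: $R$ is a point shell.} Here $r\geq3$, so we may assume $c=2$. Let $j$ be the contact. The two senders contain the two edges of $\partial D$ at $j$, so one of the units is backward. By Lemma~\ref{lem:backward}, $j$ is in the interior of a run. Since each spoke is loaded for its sender, the two spokes leave $j$ with opposite signs. Reading $\iota$ from the positive spoke, it begins and ends with a positive letter.

The two corners that accept the units are then positive right corners, and the corner at $j$ is not a negative right corner. By Theorem~\ref{thm:signed}(2), $\iota$ also has two negative right corners. So $r\geq4$.

\medskip\noindent\textbf{Case 2: $R$ is a directed shell.} Here $r\geq2$, which settles the case $c=0$. If $c=1$, then either $r\geq3$, or $f=1$ by (R3).

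Assume $c=2$. Lemma~\ref{lem:backward}, applied to the backward unit, shows that both endpoints of $\omega$ are in the interior of a run. Read $\omega$ positively, from $j$ to $j'$. The other edge of $\partial D$ at $j$ points towards $j$, and the other edge at $j'$ points away from $j'$. Since each spoke is loaded for its sender, $\iota$ begins and ends with a positive letter. So the corners of $\omega\iota^{-1}$ at $j$ and $j'$ are straight, and $\omega$ has no long block by Lemma~\ref{lem:shells}(3). By Theorem~\ref{thm:signed}(1), $\iota$ contains two long blocks. So $r\geq4$.

\medskip\noindent\textbf{Case 3: $R$ is a turning shell at $p_i$.} Let $e$ and $e'$ be its spokes, with feet $j\in w_i$ and $j'\in w_{i+1}$. The part of $w_{i+1}$ between $p_i$ and $j'$ lies in $\partial R$. By Lemma~\ref{lem:backward}, no unit is offered to $R$ through $e'$, so $c\leq1$.

By Lemma~\ref{lem:shells}(2), each long block of $R$ either lies inside $\iota$, or contains exactly one of the corners at $j$ and $j'$. Moreover, $e$ and $e'$ cannot meet at a right corner, as $\iota$ is not directed.

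Suppose first that no long block lies inside $\iota$. Then Lemma~\ref{lem:loaded} applies to both spokes. So either $R$ sends a unit along $e'$, or it has a right corner at the head of $e'$, which accepts nothing. Hence $r+f\geq c+1$ and $\kappa'(R)\leq1$. If instead some long block lies inside $\iota$, then $r\geq2$ and again $\kappa'(R)\leq1$. This proves the bound for $E_1$, and we now assume $i\geq2$.

If $c=0$, the same two alternatives give $r+f\geq2$. Indeed, in the first one, each spoke contributes a sent unit or a right corner of its own.

Suppose that $c=1$. We claim that the corner of $R$ at $j$ is straight. Otherwise, \eqref{eq:star} applies to $e$, which is loaded for the sender, and gives $j=p_{i-1}$. Then $\omega$ contains $w_i$ and the first edge of $w_{i+1}$, contradicting Lemma~\ref{lem:subpaths}(2).

It follows that some long block lies inside $\iota$, so $r\geq2$. If $r\geq3$, we are done. If $r=2$, this block contains both right corners of $\iota$, one of which is at the head of $e$. The other is not at the head of $e'$, since $\iota$ is not directed. The second long block must contain the corner at $j'$. By Lemma~\ref{lem:loaded}, $e'$ is loaded for $R$. So $f\geq1$ and $\kappa'(R)\leq0$.
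\end{proof}

\subsection{The curvature of the vertices}

\begin{lem}\label{lem:vertices}
Every vertex $z$ satisfies $\kappa'(z)\leq0$, with at most one exception. If there is an exception, then it satisfies $\kappa'(z)=1$, and $E_0$ does not exist.
\end{lem}

\begin{proof}
Boundary vertices and interior vertices of degree $2$ have curvature $0$ and receive nothing. Let $z$ be an interior vertex of degree $d\geq3$ with $\sigma$ straight corners.

The sender of a unit has a straight corner at the head of the spoke. So a unit that goes to $z$ either travelled between two straight corners, or was refused by a right corner lying between two straight corners. By Lemma~\ref{lem:one}, each gap between cyclically consecutive straight corners at $z$ accounts for at most one such unit, and for none if the gap contains two or more right corners. Hence $z$ receives at most $\sigma$ units.

If $d\geq4$, then \eqref{eq:vertex} gives $\kappa'(z)\leq0$. If $d=3$, then $\sigma\in\{1,3\}$ by Lemma~\ref{lem:minimal}(3). When $\sigma=1$, the vertex has curvature $0$ and receives nothing. When $\sigma=3$, it has curvature $-2$, and the only remaining case is that it receives three units.

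In that case, all three edges at $z$ belong to spokes with head $z$. The inner path of each sender consists of two of these spokes, so each sender has $r=0$. It is therefore a turning shell, and both its spokes are loaded for it by Theorem~\ref{thm:signed}(1) and Lemma~\ref{lem:loaded}. Each sender other than $E_1$ thus sends exactly two units to $z$.

Since $3$ is odd, $E_1$ is a sender, which determines $z$. The spoke that $E_1$ does not use carries a unit from the other side, so it is loaded for both adjacent regions. Its foot lies on $w_1\setminus\{p_1\}$, and so equals $p_0$ by \eqref{eq:star}. Being the foot of a spoke, $p_0$ is not in the interior of a contact, and $E_0$ does not exist.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:taut}]
By Lemmas~\ref{lem:regions} and~\ref{lem:vertices}, the total curvature of $D$ is at most $2+1$ if $E_0$ exists, and at most $1+1$ otherwise. By Theorem~\ref{thm:GB}, it equals $4$. This contradiction shows that there is no closed taut path.
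\end{proof}

\section{Proof of the signed Appel--Schupp Theorem (Theorem~\ref{thm:signed})}\label{sec:signed}

We work in the dihedral Artin group $\A_m$ on $s,t$, with $m\geq3$.

\subsection{Long blocks}

Consider the free product $F=\langle a,b\mid a^m=b^2=1\rangle$, and set $\theta(s)=ab$ and $\theta(t)=ba$. Then $\theta(s^{-1})=ba^{-1}$ and $\theta(t^{-1})=a^{-1}b$, so each letter contributes a single $a^{\pm1}$, with the sign of that letter.

In the image of a reduced word, two consecutive such contributions are separated by $0$ or $2$ copies of $b$ at a right corner, and by exactly one copy at a straight corner. Therefore, if the blocks of a reduced word $u$ have signed lengths $\ell_1,\dots,\ell_q$, then
\begin{equation}\label{eq:theta}
\theta(u)=b^{\varepsilon}\,a^{\ell_1}\,b\,a^{\ell_2}\,b\cdots b\,a^{\ell_q}\,b^{\varepsilon'}\qquad\text{for some }\varepsilon,\varepsilon'\in\{0,1\}.
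\end{equation}
Both positive alternating words of length $m$ are sent to $b^m$. So $\theta$ defines a homomorphism $\A_m\to F$, with $\theta(\Delta)\in\langle b\rangle$.

\begin{proof}[Proof of Theorem~\ref{thm:signed}(1)]
Let the cyclic blocks of a relator have signed lengths $\ell_1,\dots,\ell_q$. We have $q\geq2$, since both signs occur. By the computation above,
\[
a^{\ell_1}b\,a^{\ell_2}b\cdots a^{\ell_q}b=1\quad\text{in }F.
\]
Suppose that at most one block is long. After a cyclic permutation, none of $\ell_1,\dots,\ell_{q-1}$ is divisible by $m$. If $\ell_q$ is not divisible by $m$ either, the left-hand side is a non-empty reduced word in the free product. If it is, the left-hand side equals the non-empty reduced word $a^{\ell_1}b\cdots b\,a^{\ell_{q-1}}$. Both cases are impossible.
\end{proof}

\subsection{Right corners of each sign}

For a reduced word $u$, not read cyclically, let $\nu(u)$ be its number of negative right corners.

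\begin{lem}\label{lem:negative}
If a non-empty reduced word $u$ represents $\Delta^{-k}$ with $k\geq0$, then $\nu(u)\geq k+1$.
\end{lem}

\begin{proof}
We argue by induction on the length of $u$. Since $\theta(u)\in\langle b\rangle$, equation~\eqref{eq:theta} shows that $u$ has a long block. Write $u=u_1\delta u_2$, where $\delta$ is a directed alternating word of length $m$, representing $\Delta^{\epsilon}$ with $\epsilon=\pm1$. Let $u'$ be the free reduction of $u_1\tau(u_2)$. It is shorter than $u$, and it represents $\Delta^{-k-\epsilon}$. As $u'$ is a prefix of $u_1$ followed by a suffix of $\tau(u_2)$, we have
\[
\nu(u')\leq\nu(u_1)+\nu(u_2)+1 .
\]

If $\epsilon=1$, then $u'$ represents $\Delta^{-(k+1)}\neq1$. By induction $\nu(u')\geq k+2$, and so $\nu(u)\geq k+1$.

If $\epsilon=-1$, then $\delta$ contains at least two negative right corners, so $\nu(u)\geq\nu(u_1)+\nu(u_2)+2$. This suffices when $k\leq1$. When $k\geq2$, the word $u'$ represents $\Delta^{-(k-1)}\neq1$. By induction $\nu(u')\geq k$, and so $\nu(u)\geq\nu(u')+1\geq k+1$.
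\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}(2)]
Suppose that a relator has at most one negative right corner. Cut it at that corner, or anywhere if there is none. We obtain a non-empty reduced word $u$ representing the identity with $\nu(u)=0$, which contradicts Lemma~\ref{lem:negative}. The statement about positive right corners follows by considering the inverse relator.
\end{proof}

\begin{rmk}\label{rmk:two}
The bounds in Theorem~\ref{thm:signed} are attained by the braid relator $stst^{-1}s^{-1}t^{-1}$. The second one fails for $m=2$, since the commutator $sts^{-1}t^{-1}$ has only one right corner of each sign. With our angles, a square in the interior of a diagram would therefore be positively curved. We do not know whether other angles can be used to prove Conjecture~\ref{conj} for all two-dimensional Artin groups.
\end{rmk}

\end{document}
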